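# Supertraces and the Grothendieck–Teichmüller Lie algebra in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez conjectured that the elliptic Grothendieck–Teichmüller Lie algebra contains nothing beyond its genus zero part and the derivations coming from the mapping class group. We prove that the corresponding statement in genus two is false. The mapping class group and the Galois group together miss elements of the Grothendieck–Teichmüller Lie algebra in degrees 5 and 7 and in every degree $n\ge 9$. In odd degree $n$ they miss at least $(\frac52+o(1))2^n/n$ dimensions. Requiring compatibility with the hyperelliptic involution does not repair the statement: the resulting Lie algebra is not even finitely generated. The obstruction in even degree is a super version of the Enomoto–Satoh trace.

## 1. Introduction

### 1.1. Overview

The Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}$ consists of the symmetries of the tower of genus zero braid Lie algebras. By Brown's theorem [Br] and the recent proof of the Deligne–Drinfeld conjecture ([O], [Wi]), all of them come from Galois theory.

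In genus $g\ge1$ there is a similar tower. Its derivations were studied by Nakamura, Takao and Ueno [NTU] and Tsunogai [T], and in operadic terms by Gonzalez [G] and Felder [Fe]. There are now two sources of symmetries, the Galois group and the mapping class group, and the *generation problem* asks whether they account for everything.

For $g=1$, a positive answer is the conjecture of Enriquez [En]. When the genus is large compared with the degree, the computations of Felder, Naef and Willwacher ([FNW], [NW]) recover Hain's Lie algebra of the mapping class group [H], so the answer is positive in that range. Those computations do not cover large degrees in a fixed genus.

We settle the problem in genus two, in the negative. There are two steps.

First, fix a Lagrangian subspace $A$ of the homology of the surface. Each derivation of the free Lie algebra on $A$ has a canonical symplectic lift. We determine exactly which lifts satisfy the Grothendieck–Teichmüller equations. The answer involves only the divergence, and it is the same in every genus.

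Second, we find conditions on mapping classes that are special to genus two. The hyperelliptic involution is central, which excludes odd degrees. In even degrees we use a trace twisted by this involution. It is modelled on the traces of Morita [M] and Enomoto–Satoh [ES], with supercommutators in place of commutators. Explicit computations then show that the divergence can vanish while the twisted trace does not.

The argument does not decide Enriquez' conjecture, and we make no claim about generation for $g\ge3$.

### 1.2. The Grothendieck–Teichmüller Lie algebra in genus $g$

We work over $K=\mathbb Q_\ell$ in order to include the Galois action. The derivations we construct are defined over $\mathbb Q$.

Let $H$ have symplectic form $\omega$ and symplectic basis $a_1,b_1,\dots,a_g,b_g$, with $\omega(a_i,b_j)=\delta_{ij}$. Put
$$L=\mathrm{Lie}[H],\qquad \theta=\sum_i[a_i,b_i],\qquad \mathfrak p=L/(\theta).$$
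Let $\mathfrak h_g=\bigoplus_{n\ge1}\mathfrak h_g(n)$ be the Lie algebra of derivations of $L$ of positive degree that kill $\theta$. Let $\mathfrak o_g$ be the Lie algebra of outer derivations of $\mathfrak p$ of positive degree. The natural map $\mathfrak h_g\to\mathfrak o_g$, $D\mapsto\overline D$, is surjective (see the Appendix).

Let $\mathfrak e_r$ be the Lie algebra generated by symbols $v^k$, linear in $v\in H$, and $t^{kl}=t^{lk}$, with indices in $\{1,\dots,r\}$. The relations are
$$[v^k,w^l]=\omega(v,w)\,t^{kl},\qquad [v^k+v^l,t^{kl}]=0,\qquad [v^j,t^{kl}]=0\tag{1.2.1}$$
for distinct $j,k,l$. For $p\in L$, write $p^k$ and $p^{12}$ for its images under $v\mapsto v^k$ and $v\mapsto v^1+v^2$. In $\mathfrak e_2$ we put $t=t^{12}$; it commutes with every $p^{12}$.

The quotient of $\mathfrak e_r$ by the elements $\theta^k+\sum_{l\ne k}t^{kl}$ is the graded Lie algebra $\mathfrak t_{g,r}$ of the pure braid group of the closed surface ([Be], [NTU]).

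**Definition.** Let $\mathfrak r_g$ be the space of $D\in\mathfrak h_g$ such that, in $\mathfrak e_2$ and for all $v,w\in H$,
$$[D(v)^1,w^2]+[v^1,D(w)^2]=0,\tag{1.2.2}$$
$$D(v)^{12}=D(v)^1+D(v)^2.\tag{1.2.3}$$
Let $\overline{\mathfrak r}_g$ be its image in $\mathfrak o_g$.

Call $D\in\mathfrak h_g$ *diagonal* if $v^k\mapsto D(v)^k$, $t^{kl}\mapsto0$ defines a derivation $D^{(r)}$ of $\mathfrak e_r$ for every $r$. By (1.2.1), this amounts to (1.2.2) together with $[D(v)^1+D(v)^2,t]=0$. The last condition follows from (1.2.3).

So $\mathfrak r_g$ consists of the diagonal derivations with $D^{(2)}(p^{12})=D(p)^{12}$ for all $p\in L$. It is therefore a graded Lie algebra, stable under $\mathrm{Sp}(H)$.

**Remark.** For $D\in\mathfrak r_g$, the $D^{(r)}$ descend to $\mathfrak t_{g,r}$ and kill all the $t^{kl}$. They commute with permuting, forgetting and doubling strands. Thus $\mathfrak r_g$ consists of symmetries of the whole tower with trivial genus zero component, and it plays the role of Enriquez' ideal $\mathfrak r_{ell}$. Imposing fewer compatibilities would only enlarge it, so our lower bounds would still hold.

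Now let $g\ge2$, and let $\mathcal M_g$ be the moduli stack of curves over $\mathbb Q$. Its arithmetic fundamental group acts by outer automorphisms on the pro-unipotent completion of the surface group over $K$. Let $\mathcal G$ be the Zariski closure of its image, and let $\mathcal J\subset\mathcal G$ be the closure of the image of the mapping class group. The lower central series filters their Lie algebras. The associated graded Lie algebras in positive degree are
$$\mathfrak j_g\subset\mathfrak g_g\subset\mathfrak o_g .$$
We call $\mathfrak j_g$ the *Johnson image*; the Lie algebra $\mathfrak g_g$ contains the Galois elements as well. A positive answer to the generation problem requires $\overline{\mathfrak r}_g\subset\mathfrak g_g$.

We use the following known result. Watanabe determined the generators of the relative completion of the genus two mapping class group, using work of Petersen. Hain's mixed Hodge structures allow one to pass to the graded image.

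**Theorem 1.2.1.** ([Wa], [H]) *The Lie algebra $\mathfrak j_2$ is generated by $\mathfrak j_2(2)$, which is the irreducible $\mathrm{Sp}(H)$-module of highest weight $(2,2)$ and dimension $14$.*

### 1.3. The divergence and the main theorem

Let $\ell_n$ be the dimension of the degree $n$ part of the free Lie algebra on two generators. Let $\beta_n$ be the number of binary words of length $n$ up to rotation and reversal.

**Theorem 1.3.1.** *We have $\mathfrak j_2\subset\overline{\mathfrak r}_2$, but $\overline{\mathfrak r}_2(n)\not\subset\mathfrak g_2(n)$ for $n=5,7$ and for all $n\ge9$. More precisely:*

*(i) For odd $n\ge5$, we have $\mathfrak g_2(n)=0$, whereas $\overline{\mathfrak r}_2(n)\neq0$ and*
$$\dim\overline{\mathfrak r}_2(n)\ \ge\ 4\ell_{n+1}-\ell_{n+2}-\ell_n-\beta_n\ \sim\ \tfrac52\cdot 2^n/n .$$

*(ii) For even $n\ge10$, the codimension of $\mathfrak g_2(n)\cap\overline{\mathfrak r}_2(n)$ in $\overline{\mathfrak r}_2(n)$ is at least $\lfloor (n-6)/4\rfloor$.*

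*(iii) The even part of $\overline{\mathfrak r}_2$, which is the part fixed by the hyperelliptic involution, has non-zero abelianization in each of the degrees $10,14,18,\dots$. Hence it is not finitely generated.*

For $n=5,7,9,11$, the bound in (i) equals $4,28,108,398$.

The elements will come from a result valid in every genus. Let $A$ be the span of the $a_i$, and put $R=K\langle A\rangle$. The antipode $S$, the adjoint action $w\cdot p$ and the Fox derivatives $\partial_i=\partial_{a_i}$ are recalled in the Appendix. For a derivation $X$ of $\mathrm{Lie}[A]$, set
$$\mathrm{tr}(X)=\sum_i\partial_iX(a_i)\in R .$$
The *divergence* $\mathrm{div}(X)$ is the class of $\mathrm{tr}(X)$ in the space $R/[R,R]$ of cyclic words (cf. [AT], [Sa]).

Write $\mathfrak h_g=\bigoplus_{e\ge-1}\mathfrak h_g^e$, where $\mathfrak h_g^e$ raises the total degree in the $b_i$ by $e$. An element of $\mathfrak h_g^{-1}$ has the form
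$$a_i\mapsto0,\quad b_i\mapsto p_i\in\mathrm{Lie}[A],\qquad\text{with}\quad \sum_i[a_i,p_i]=0.\tag{1.3.1}$$

Every derivation $X$ of $\mathrm{Lie}[A]$ of positive degree has a unique extension $\widehat X\in\mathfrak h_g^0$, given by
$$\widehat X(b_i)=-\sum_jS\bigl(\partial_iX(a_j)\bigr)\cdot b_j.\tag{1.3.2}$$
Indeed, by (A.1), any extension $D$ satisfies
$$D(\theta)=\sum_ia_i\cdot\Bigl(D(b_i)+\sum_jS(\partial_iX(a_j))\cdot b_j\Bigr),$$
and the part of $L$ of $b$-degree one is a free $R$-module on the $b_j$. Thus $X\mapsto\widehat X$ is a Lie algebra isomorphism onto $\mathfrak h_g^0$.

**Theorem 1.3.2.** *For every $g$, the following hold.*

*(i) We have $\mathfrak h_g^{-1}\subset\mathfrak r_g$.*

*(ii) If $X$ is homogeneous of degree $n\ge2$, then $\widehat X\in\mathfrak r_g$ if and only if $S(\mathrm{div}\,X)=\mathrm{div}\,X$.*

## 2. Proof of the main theorem

In 2.1 we establish necessary conditions for lying in $\mathfrak g_2$, and in 2.2 we evaluate them on two explicit families. The main theorem follows in 2.3 from these computations and Theorem 1.3.2, which is proved in section 3. Throughout this section $g=2$, and we write $a=a_1$, $c=a_2$.

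### 2.1. The parity and supertrace lemmas

**Lemma 2.1.1.** *We have $\mathfrak g_2(n)=0$ for odd $n$. For any $n$, an element of $\mathfrak h_2^0(n)$ whose class lies in $\mathfrak g_2$ has its class in $\mathfrak j_2$.*

Proof. The hyperelliptic involution is an automorphism of the universal curve over $\mathcal M_2$, so it is central in the arithmetic fundamental group. It therefore acts trivially on $\mathfrak g_2$. But it acts by $-1$ on $H$, hence by $(-1)^n$ on $\mathfrak o_2(n)$. This proves the first assertion.

Since $\mathcal J$ is normal in $\mathcal G$, the mapping class group acts trivially on $\mathrm{Lie}\,\mathcal G/\mathrm{Lie}\,\mathcal J$, and so on its subquotient $\mathfrak g_2(n)/\mathfrak j_2(n)$. By Zariski density, $\mathrm{Sp}(H)$ also acts trivially there. The torus $a_i\mapsto za_i$, $b_i\mapsto z^{-1}b_i$ acts on $\mathfrak h_2^e(n)$ by $z^{n-2e}$. For $e=0$ this character is non-trivial, which gives the second assertion. ◊

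**Lemma 2.1.2.** *Suppose $D\in\mathfrak h_2(n)$ and $\overline D=0$. Then the component of $D$ in $\mathfrak h_2^{-1}$ is zero, and its component in $\mathfrak h_2^0$ is $\widehat{\mathrm{ad}\,p}$ for some $p\in\mathrm{Lie}[A]_n$.*

Proof. The Lie algebra $\mathfrak p$ is graded by $b$-degree, and its part of $b$-degree zero is $\mathrm{Lie}[A]$. Let $D$ induce $\mathrm{ad}\,q$ on $\mathfrak p$, and let $p$ be the part of $q$ of $b$-degree zero. The parts of $b$-degree zero of $D(b_i)$ and $D(a_i)$ are then $0$ and $[p,a_i]$. ◊

**Definition.** Let $n$ be even. An *admissible supertrace* of degree $n$ is a linear map $\phi$ from $R_n$ to a vector space such that:

(a) $\phi(vw)=-\phi(wv)$ for $v\in A$ and $w\in R_{n-1}$;

(b) $\phi\circ S=-\phi$;

(c) $\phi$ vanishes on $\mathrm{Lie}[A]_n$.

For $D\in\mathfrak h_2$, put $\mathrm{Tr}(D)=\sum_x\partial_xD(x)\in K\langle H\rangle$, where $x$ runs over the basis of $H$. The map $\mathrm{Tr}$ is a contraction of tensors, so it is $\mathrm{Sp}(H)$-equivariant. Let $\pi:K\langle H\rangle\to R$ be the algebra map killing the $b_i$.

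**Lemma 2.1.3.** *Let $\phi$ be an admissible supertrace of degree $n$. Then $D\mapsto\phi(\pi\,\mathrm{Tr}\,D)$ induces a linear map $\chi_\phi$ on $\mathfrak o_2(n)$. It vanishes on $\mathfrak j_2(n)$, and its value on the class of $\widehat X$ is $2\phi(\mathrm{tr}\,X)$.*

Proof. Only the component $\widehat X$ of $D$ in $\mathfrak h_2^0$ contributes to $\pi\,\mathrm{Tr}\,D$. By (1.3.2),
$$\mathrm{Tr}\,\widehat X=\mathrm{tr}\,X-S(\mathrm{tr}\,X).$$
So (b) gives $\phi(\pi\,\mathrm{Tr}\,D)=2\phi(\mathrm{tr}\,X)$.

If $X=\mathrm{ad}\,p$, then $\mathrm{tr}\,X=2p-\sum_ia_i\partial_ip$. By (a) and (c), $\phi(\mathrm{tr}\,X)=3\phi(p)=0$. Thus $\chi_\phi$ is well defined, by Lemma 2.1.2.

Let $N\subset K\langle H\rangle$ be the span of the elements $vw+wv$ with $v\in H$ and $w$ of odd degree. Moving letters one at a time shows that $N$ contains the commutator of any two even words and the anticommutator of any two odd words. Consequently $N$ is stable under derivations of even degree. Formula (A.3) now shows that
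$$\mathfrak n=\{D\in\mathfrak h_2\text{ even}\ :\ \mathrm{Tr}\,D\in N\}$$
is a Lie subalgebra.

By complete reducibility, $\mathfrak j_2(2)$ lifts to an irreducible submodule $V\subset\mathfrak h_2(2)$ of dimension $14$. The quotient of $H^{\otimes2}$ by $N\cap H^{\otimes 2}$ is $\Lambda^2H$, of dimension $6$. So $V\subset\mathfrak n$ by Schur's lemma. By Theorem 1.2.1, every element of $\mathfrak j_2$ lifts to $\mathfrak n$. Finally, $\phi\circ\pi$ kills the degree $n$ part of $N$, by (a). ◊

### 2.2. Two supertraces

Put $C_j=\mathrm{ad}(a)^j(c)$. For a Lie polynomial $q$, let $X_q$ be the derivation $a\mapsto0$, $c\mapsto q$. Then $\mathrm{tr}\,X_q=\partial_cq$. We describe polynomials in the $C_j$ by their moulds, as in the Appendix.

For $k\ge1$ and odd $m\ge3$, let $q_{k,m}$ be the polynomial of depth $4$ with mould
$$Q=P^k\,(u_4^m-3u_3^m+3u_2^m-u_1^m),\qquad P=\prod_{j=1}^4(u_1+u_2+u_3+u_4-u_j).$$
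The second factor of $Q$ is the mould of $\mathrm{ad}(c)^3(C_m)$, and $P$ is symmetric. So $q_{k,m}$ is a Lie polynomial. The derivation $X_{k,m}=X_{q_{k,m}}$ has degree $4k+m+3$.

**Proposition 2.2.1.** *Each $X_{k,m}$ has divergence zero. For even $n\ge10$, there is an admissible supertrace $\phi$ of degree $n$ such that the values $\phi(\mathrm{tr}\,X_{k,m})$ with $4k+m+3=n$ are linearly independent.*

Proof. The mould $Q$ is divisible by $u_1+u_2+u_3$. By (A.4), $\partial_cq_{k,m}$ is therefore a sum of terms $[a,w]a^j=[a,wa^j]$. So the divergence vanishes.

Consider the matrices
$$\alpha=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\iota=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\alpha_i,\gamma_i$ denote their actions on the $i$-th factor of $(K^2)^{\otimes3}$. Define a representation $\rho$ of $R$ over $K[x_1,x_2,x_3]$, and a linear map $\phi$, by
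$$\rho(a)=\sum_ix_i\alpha_i,\qquad\rho(c)=\sum_i\gamma_i,\qquad\phi(w)=\mathrm{trace}\bigl(\iota^{\otimes3}\rho(w)\bigr).$$

Property (a) holds because $\iota^{\otimes3}$ anticommutes with $\rho(a)$ and $\rho(c)$. Taking adjugates in all three factors is a trace-preserving anti-automorphism that negates $\rho(a)$, $\rho(c)$ and $\iota^{\otimes3}$. This gives (b). A Lie polynomial acts by a sum of operators each involving only one factor, and $\iota$ has trace zero. This gives (c).

Index the standard basis $e_\epsilon$ of $(K^2)^{\otimes 3}$ by $\epsilon\in\{\pm1\}^3$. Put $z_i=\epsilon_ix_i$ and $z=z_1+z_2+z_3$. Then
$$\rho(a)e_\epsilon=z\,e_\epsilon,\qquad\rho(C_j)e_\epsilon=-\sum_i\epsilon_i(-2z_i)^j\,e_{\epsilon(i)},$$
where $\epsilon(i)$ is $\epsilon$ with its $i$-th sign changed. In $\phi(C_{j_1}C_{j_2}C_{j_3}a^{j_4})$, each sign must be changed exactly once. Hence, by (A.4),
$$\phi(\partial_cq_{k,m})=-\sum_\epsilon\epsilon_1\epsilon_2\epsilon_3\sum_{\sigma\in S_3}Q\bigl(-2z_{\sigma(1)},-2z_{\sigma(2)},-2z_{\sigma(3)},z\bigr).\tag{2.2.1}$$

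Put $y_0=x_1+x_2+x_3$ and $y_i=2x_i-y_0$ for $i=1,2,3$. The product
$$\Pi=y_0y_1y_2y_3=\sum_ix_i^4-2\sum_{i<j}x_i^2x_j^2$$
is even in each $x_i$. So at every point occurring in (2.2.1),
$$P=-2z\prod_i(2z_i-z)=-2\Pi .$$

The sum over $\sigma$ of the second factor of $Q$ is $6z^m-2\sum_i(-2z_i)^m$. The signed sum over $\epsilon$ kills the terms depending on a single $z_i$. Since $m$ is odd, it sends $z^m$ to $2\sum_jy_j^m$. Thus
$$\phi(\mathrm{tr}\,X_{k,m})=-12\,(-2\Pi)^k\,(y_0^m+y_1^m+y_2^m+y_3^m).\tag{2.2.2}$$

At $x=(1,1,-2)$ we have $y_0=0$, and the last factor equals $2^{m+1}-4^m\ne0$. So (2.2.2) vanishes to order exactly $k$ along $y_0=0$. The values for different $k$ are therefore independent. ◊

Our second functional is the classical supertrace of the Weyl algebra (see [PU]). Let $\varpi$ be the alternating form on $A$ with $\varpi(a,c)=\frac12$. Set $\psi(1)=1$, let $\psi$ vanish in odd degree, and put
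$$\psi(v_1\cdots v_{2k})=\sum_M\ \prod_{\{i<j\}\in M}\varpi(v_i,v_j),$$
where $M$ runs over the partitions of $\{1,\dots,2k\}$ into pairs.

Moving the first letter to the end changes the sign of one factor in each product, so (a) holds. Reversing the word changes the sign of all $k$ factors, so (b) holds for odd $k$. Exchanging two adjacent letters affects only the terms in which they are paired, so
$$\psi\bigl(w(ac-ca)w'\bigr)=\psi(ww').$$
Hence $\psi$ factors through the Weyl algebra $R/(ac-ca-1)$. In particular it kills the two-sided ideal $I$ generated by $\mathrm{Lie}[A]_{\ge3}$.

Thus $\psi$ is an admissible supertrace in degree $2k$ for odd $k\ge3$. Note also that
$$\mu_j:=\psi(a^jc^j)=j!/2^j$$
is a positive rational number.

Let $\tau$ be the automorphism $a\mapsto c$, $c\mapsto-a$ of $R$. It descends to the Weyl algebra.

**Proposition 2.2.2.** *Let $m\ge3$ be odd. Put $q=[C_1,C_m]$, $X=X_q$ and $X'=\tau X\tau^{-1}$. Then $X$ and $[X,X']$, of degrees $m+2$ and $2m+4$, have divergence zero, and $\psi(\mathrm{tr}[X,X'])\ne0$.*

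Proof. We have $\partial_cq=C_1a^m-C_ma\in[a,R]$. So $X$ and $X'$ have divergence zero, and by (A.3) so does their bracket.

Put $\xi=\partial_aq$, which has odd degree. We have $X'(c)=0$ and $X'(a)=-\tau(q)$, so $\partial_cX'(a)=-\tau(\xi)$. Both $X$ and $X'$ map $R$ into $I$. Thus (A.3) gives
$$\mathrm{tr}[X,X']\equiv\xi\,\tau(\xi)-\tau(\xi)\,\xi\pmod I,$$
and therefore $\psi(\mathrm{tr}[X,X'])=2\psi(\xi\,\tau(\xi))$.

In the Weyl algebra, $C_1=1$ and $C_j=0$ for $j\ge2$. From
$$\xi=C_1\partial_aC_m-C_m\partial_aC_1,\qquad \partial_aC_j=a\,\partial_aC_{j-1}-C_{j-1},$$
we find that the image of $\xi$ is $-a^p(ac+1)$, where $p=m-2$. So the image of $\xi\,\tau(\xi)$ is
$$a^p(ac+1)c^p(1-ca)=a^pc^p+a^{p+1}c^{p+1}-a^pc^{p+1}a-a^{p+1}c^{p+2}a .$$
By (a), its supertrace is $\mu_p+2\mu_{p+1}+\mu_{p+2}\neq0$. ◊

### 2.3. Proof of the main theorem

A highest weight vector of the module $V$ in the proof of Lemma 2.1.3 has weight $4$ for the torus of Lemma 2.1.1. It therefore lies in $\mathfrak h_2^{-1}(2)$, hence in $\mathfrak r_2$ by Theorem 1.3.2 (i). Since $\mathfrak r_2$ is an $\mathrm{Sp}(H)$-stable Lie algebra, Theorem 1.2.1 gives $\mathfrak j_2\subset\overline{\mathfrak r}_2$.

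(i) Let $n\ge5$ be odd. Then $\mathfrak g_2(n)=0$ by Lemma 2.1.1.

Take $X$ as in Proposition 2.2.2, with $m=n-2$. Then $\widehat X\in\mathfrak r_2(n)$ by Theorem 1.3.2 (ii). The derivation $X$ is non-zero and kills $a$. The centralizer of $a$ in $\mathrm{Lie}[A]$ is $Ka$, so $X$ is not inner. By Lemma 2.1.2, the class of $\widehat X$ is non-zero.

For the count, (1.3.1) gives $\dim\mathfrak h_2^{-1}(n)=2\ell_{n+1}-\ell_{n+2}$. On cyclic words of odd length, $S$ is minus the reversal, so the image of $1-S$ has dimension $\beta_n$. Theorem 1.3.2 (ii) then gives
$$\dim\bigl(\mathfrak r_2\cap\mathfrak h_2^0(n)\bigr)\ge2\ell_{n+1}-\beta_n .$$
By Lemma 2.1.2, the map from the sum of these two subspaces of $\mathfrak r_2$ to $\mathfrak o_2(n)$ has kernel of dimension at most $\ell_n$. This is the stated bound. Its asymptotic value follows from $\ell_n\sim2^n/n$ and $\beta_n\sim2^{n-1}/n$.

(ii) There are $\lfloor(n-6)/4\rfloor$ pairs $(k,m)$ with $k\ge1$, $m\ge3$ odd and $4k+m+3=n$. Let $X$ be a non-trivial linear combination of the corresponding $X_{k,m}$. By Proposition 2.2.1 and Theorem 1.3.2, $\widehat X\in\mathfrak r_2$ and $\phi(\mathrm{tr}\,X)\ne0$. By Lemma 2.1.3, the class of $\widehat X$ is not in $\mathfrak j_2$. By Lemma 2.1.1, it is not in $\mathfrak g_2$.

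(iii) Let $n=2m+4$ with $m\ge3$ odd, so that $\psi$ is admissible in degree $n$. Let $D,D'\in\mathfrak h_2$ have even degrees with sum $n$, and apply $\psi\circ\pi$ to (A.3). The map $\pi$ sends the first two terms into $I$. The remaining terms are commutators of elements of even degree. So $\chi_\psi$ kills every bracket of two even elements of $\mathfrak o_2$.

By Proposition 2.2.2, Theorem 1.3.2 and Lemma 2.1.3, $\chi_\psi$ is non-zero on $\overline{\mathfrak r}_2(n)$. Hence the abelianization of the even part is non-zero in degree $n$. ◊

## 3. Proof of Theorem 1.3.2

### 3.1. Diagonal derivations

The equations defining $\mathfrak r_g$ can be checked after adding handles. For $G\ge g$, embed $\mathfrak h_g$ in $\mathfrak h_G$ by letting derivations kill the new generators.

**Lemma 3.1.1.** *We have $\mathfrak r_g=\mathfrak h_g\cap\mathfrak r_G$. The map $R\to\mathfrak e_2$, $w\mapsto w^1\cdot t$, is injective, and for $\alpha,\beta\in R$,*
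$$\alpha^1\beta^2\cdot t=\bigl(\alpha\,S(\beta)\bigr)^1\cdot t.\tag{3.1.1}$$

Proof. The relations of $\mathfrak e_2$ can be written
$$[v^2,w^1]=\omega(v,w)t,\qquad[v^2,t]=-[v^1,t].$$
So $\mathfrak e_2$ is the semi-direct product of the free Lie algebras $\mathrm{Lie}[H^1,t]$ and $\mathrm{Lie}[H^2]$. This proves the injectivity of $w\mapsto w^1\cdot t$.

It also shows that $\mathfrak e_2$ in genus $g$ embeds in $\mathfrak e_2$ in genus $G$. For $D\in\mathfrak h_g$, the instances of (1.2.2) and (1.2.3) involving a new generator hold trivially. This proves the first assertion.

Finally, $A^1$ commutes with $A^2$, and $v^2\cdot t=-v^1\cdot t$. So (3.1.1) follows by induction on the length of $\beta$. ◊

Let $\mathfrak m_G$ be the Lie subalgebra of $\mathfrak h_G$ generated by $\mathfrak h_G(1)$. It is stable under the symplectic group.

**Lemma 3.1.2.** *For $n\ge2$, we have $\mathfrak m_G(n)\subset\mathfrak r_G$.*

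Proof. Let $\mathfrak r'$ be the space of diagonal derivations that satisfy (1.2.3) modulo $Kt$. It contains $\mathfrak r_G$.

The space $\mathfrak h_G(1)\simeq\Lambda^3H$ is spanned by the derivations
$$D(v)=\omega(x,v)[y,z]+\omega(y,v)[z,x]+\omega(z,v)[x,y],\qquad x,y,z\in H.$$
For such a $D$, the relations give $[D(v)^1,w^2]=[\eta(v,w)^1,t]$, where
$$\eta(v,w)=\sum_{\mathrm{cyc}(x,y,z)}\omega(x,v)\bigl(\omega(z,w)y-\omega(y,w)z\bigr).$$
This expression is alternating in $v,w$. Exchanging the strands, we obtain $[v^1,D(w)^2]=[\eta(v,w)^2,t]$. The sum of the two is zero, which is (1.2.2).

Moreover, $[y,z]^{12}-[y,z]^1-[y,z]^2=2\omega(y,z)t$. So (1.2.3) holds modulo $Kt$, and in particular $D(v)^1+D(v)^2$ commutes with $t$. Thus $\mathfrak h_G(1)\subset\mathfrak r'$.

For $D\in\mathfrak r'$, the map $p\mapsto D^{(2)}(p^{12})-D(p)^{12}$ is a derivation along $p\mapsto p^{12}$, and it sends $H$ into $Kt$. Since $t$ commutes with all $p^{12}$, this map kills $L_{\ge2}$. As $D^{(2)}(t)=0$, we get
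$$D^{(2)}D'^{(2)}(v^{12})=D^{(2)}\bigl(D'(v)^{12}\bigr)=\bigl(DD'(v)\bigr)^{12}$$
for $D,D'\in\mathfrak r'$. Hence $[\mathfrak r',\mathfrak r']\subset\mathfrak r_G\subset\mathfrak r'$, and the lemma follows. ◊

To recognize elements of $\mathfrak m_G$, we use a theorem of Satoh.

**Theorem 3.1.3.** ([Sa]; see also [D]) *Let $n\ge2$ and $G\ge n+2$. A derivation of degree $n$ of $\mathrm{Lie}[a_1,\dots,a_G]$ lies in the Lie algebra generated by the derivations of degree one if and only if its divergence vanishes.*

The divergence can be defined by contracting either the first or the last letter. By (A.1) the two conventions differ by $S$, so they have the same kernel.

### 3.2. Wheels

Fix $n\ge2$ and $G\ge\max(n+2,g+2)$. We keep the notation $R=K\langle a_1,\dots,a_g\rangle$.

For $w\in R_n$ and $s\in\{g+1,g+2\}$, consider the derivation $a_s\mapsto w\cdot a_s$ that kills the other $a_i$. Its divergence is the class of $w$. Let $W_s(w)\in\mathfrak h_G^0$ be its extension (1.3.2).

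**Lemma 3.2.1.** *For a word $w$, the derivation $W=W_s(w)$ satisfies $W(b_s)=-S(w)\cdot b_s$ and*
$$W(b_i)=-\sum_{w=w'a_iw''}\bigl[w''\cdot a_s,\ S(w')\cdot b_s\bigr]\qquad(i\ne s).\tag{3.2.1}$$

Proof. By uniqueness of the extension, it suffices to check that these formulas kill $\theta$. Write $w=v_1\cdots v_n$, and put
$$Y_j=\bigl[(v_{j+1}\cdots v_n)\cdot a_s,\ S(v_1\cdots v_j)\cdot b_s\bigr].$$
The Jacobi identity gives
$$\bigl[v_j,[(v_{j+1}\cdots v_n)\cdot a_s,\ S(v_1\cdots v_{j-1})\cdot b_s]\bigr]=Y_{j-1}-Y_j .$$
So $\sum_{i\ne s}[a_i,W(b_i)]=Y_n-Y_0$, while $W([a_s,b_s])=Y_0-Y_n$. ◊

**Proposition 3.2.2.** *Let $w\in R_n$ and $s=g+1$.*

*(i) We have $W_s(w+S(w))\in\mathfrak m_G$.*

*(ii) If $W_s(w)\in\mathfrak r_G$, then $S(w)\equiv w$ modulo $[R,R]$.*

Proof. (i) By Theorem 3.1.3, $W_s(w)-W_{s+1}(w)\in\mathfrak m_G$. Conjugate by the symplectic automorphism $a_s\mapsto b_s$, $b_s\mapsto-a_s$. This fixes $W_{s+1}(w)$.

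By Lemma 3.2.1, the conjugate of $W_s(w)$ lies in $\mathfrak h_G^0$, sends $a_s$ to $-S(w)\cdot a_s$, and kills the other $a_i$. So it equals $-W_s(S(w))$. Hence $-W_s(S(w))-W_{s+1}(w)\in\mathfrak m_G$. Subtracting gives (i).

(ii) Let $\alpha,\beta\in R$, and put $p=\alpha\cdot a_s$ and $q=\beta\cdot b_s$. Each of these is a Lie polynomial on an isotropic subspace, so $p^{12}=p^1+p^2$ and $q^{12}=q^1+q^2$. Using (3.1.1), we obtain
$$\begin{aligned}[p,q]^{12}-[p,q]^1-[p,q]^2&=[p^1,q^2]+[p^2,q^1]\\&=\alpha^1\beta^2\cdot t+\alpha^2\beta^1\cdot t\\&=\bigl(\alpha S(\beta)+\beta S(\alpha)\bigr)^1\cdot t .\end{aligned}$$

Define $d_i$ on words by $d_i(w)=\sum_{w=w'a_iw''}w''w'$, and extend it linearly. Apply the last formula to each term of (3.2.1), with $\alpha=w''$ and $\beta=S(w')$. This gives
$$W(b_i)^{12}-W(b_i)^1-W(b_i)^2=-\bigl(d_iw+S(d_iw)\bigr)^1\cdot t .$$
If $W\in\mathfrak r_G$, then Lemma 3.1.1 gives $S(d_iw)=-d_iw$ for all $i\le g$.

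Modulo $[R,R]$ we have $nw\equiv\sum_ia_i\,d_iw$. Therefore
$$n\,S(w)\equiv-\sum_iS(d_iw)\,a_i=\sum_i(d_iw)\,a_i\equiv nw .\qquad◊$$

### 3.3. Proof of Theorem 1.3.2

(i) Let $D$ be given by (1.3.1). Since $A^1$ commutes with $A^2$, equation (1.2.3) holds, and so does (1.2.2) when $v$ or $w$ lies in $A$. In the remaining case, (A.2) and (3.1.1) give
$$[p_i^1,b_j^2]+[b_i^1,p_j^2]=\bigl(\partial_jp_i-S(\partial_ip_j)\bigr)^1\cdot t .$$

The element $Z=\sum_ia_ip_i=\sum_ip_ia_i$ is fixed by $S$. Writing $Z=\sum_{i,j}a_i(\partial_jp_i)a_j$, we see that this says precisely $\partial_jp_i=S(\partial_ip_j)$. So $D\in\mathfrak r_g$.

(ii) Let $w\in R_n$ represent $\mathrm{div}\,X$, and take $G$ and $s=g+1$ as in 3.2. By Theorem 3.1.3 and Lemma 3.1.2,
$$\widehat X-W_s(w)\in\mathfrak m_G(n)\subset\mathfrak r_G .$$
So by Lemma 3.1.1, $\widehat X\in\mathfrak r_g$ if and only if $W_s(w)\in\mathfrak r_G$.

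If this holds, then $\mathrm{div}\,X$ is fixed by $S$, by Proposition 3.2.2 (ii). Conversely, suppose $\mathrm{div}\,X$ is fixed by $S$. Then we may replace $w$ by $\frac12(w+S(w))$, and Proposition 3.2.2 (i) gives $W_s(w)\in\mathfrak m_G(n)\subset\mathfrak r_G$. ◊

## Appendix: Fox derivatives and moulds

**Fox derivatives.** Consider a free associative algebra, with generators denoted $x,y,\dots$. The antipode $S$ is the anti-automorphism that negates each generator; it negates every Lie polynomial. The adjoint action is
$$(x_1\cdots x_n)\cdot p=[x_1,[\dots,[x_n,p]\dots]].$$

For $w$ without constant term, define $\partial_xw$ by $w=\sum_x(\partial_xw)\,x$. For Lie polynomials $p,q$ we have
$$\partial_x[p,q]=p\,\partial_xq-q\,\partial_xp,\qquad p=\sum_xx\,S(\partial_xp).\tag{A.1}$$
The second identity is obtained by applying $S$ to the definition.

By induction from the first identity, a derivation $\delta$ from the free Lie algebra to a module satisfies
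$$\delta(p)=\sum_x(\partial_xp)\cdot\delta(x).\tag{A.2}$$

If $D$ is a derivation of the free Lie algebra, applying it to $p=\sum_x(\partial_xp)x$ gives the chain rule
$$\partial_yD(p)=D(\partial_yp)+\sum_x(\partial_xp)\,\partial_yD(x).$$
It follows that
$$\mathrm{Tr}[D,D']=D(\mathrm{Tr}\,D')-D'(\mathrm{Tr}\,D)+\sum_{x,y}\bigl[\partial_xD'(y),\ \partial_yD(x)\bigr].\tag{A.3}$$
The same formula holds for $\mathrm{tr}$.

**Surjectivity of $\mathfrak h_g\to\mathfrak o_g$.** Lift a derivation of $\mathfrak p$ of positive degree to a derivation $D$ of $L$. Then $D(\theta)=\sum_i(a_i\alpha_i+b_i\beta_i)\cdot\theta$ for some $\alpha_i,\beta_i\in K\langle H\rangle$. Subtracting the derivation $a_i\mapsto-\beta_i\cdot\theta$, $b_i\mapsto\alpha_i\cdot\theta$ gives another lift, which kills $\theta$.

**Moulds.** By Lazard elimination, the elements $C_j=\mathrm{ad}(a)^j(c)$, $j\ge0$, freely generate a subalgebra of $K\langle a,c\rangle$. The *mould* of a polynomial of depth $r$ in the $C_j$ is its image under the linear map
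$$C_{j_1}\cdots C_{j_r}\mapsto u_1^{j_1}\cdots u_r^{j_r}.$$
Up to signs and indexing, this is Ecalle's dictionary; see [E] and [Sc, Appendix and (1.3.2)].

Multiplication by $u_1^k+\cdots+u_r^k$ corresponds to the derivation $C_j\mapsto C_{j+k}$, which is $\mathrm{ad}(a)$ when $k=1$. Hence multiplying the mould by a symmetric polynomial preserves Lie polynomials. Finally, $\partial_cC_j=a^j$, so
$$\partial_c(C_{j_1}\cdots C_{j_r})=C_{j_1}\cdots C_{j_{r-1}}\,a^{j_r}.\tag{A.4}$$
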